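\documentclass[final,3p,times]{elsarticle}

\usepackage{hyperref}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\kd}{\kappa_{\rm dem}}
\newcommand{\tb}{t_{\rm b}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\begin{document}

\begin{frontmatter}

\title{Optimal error bounds for averaged randomized Kaczmarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tail-averaged randomized Kaczmarz (TARK) solves an inconsistent least-squares problem one row at a time.
Its known error bound has an exponentially decaying term and a $1/t$ term, and the prefactor of the $1/t$ term grows with the squared condition number.
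This work replaces that prefactor with one that is never larger and can be smaller by an arbitrary factor.
The algorithm and the exponential term are unchanged, and there are no new assumptions.
A lower bound shows that the new prefactor is within a factor of two of optimal for every matrix, once its rows are split into many copies.
Averaging over orderings of the sampled rows removes both the factor of two and the burn-in period.
The resulting method has the optimal exponential term and the asymptotically optimal $1/t$ term simultaneously.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider the least-squares problem
\begin{equation*}
  \min_{x \in \real^d}\, \norm{b - Ax}^2 \quad \text{for } A \in \real^{n \times d} \text{ and } b \in \real^n,
\end{equation*}
with minimum-norm solution $x_\star = A^+ b$ and residual $r = b - A x_\star$.
When $n$ is very large, a solver may be able to read only $t \ll n$ of the equations $a_i^\top x = b_i$.
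This paper determines how accurate such a \emph{row-access} method can be.

Throughout, $\norm{\cdot}$ is the Euclidean or spectral norm, and $\kd = \norm{A^+}\,\norm{A}_{\rm F}$ is the Demmel condition number.
We assume that the initial vector $x_0$ lies in $\operatorname{range}(A^\top)$.
We also assume that $A$ has no zero rows, since deleting them preserves $x_\star$ and cannot increase $\norm{r}$.

\subsection{Tail-averaged randomized Kaczmarz}

Randomized Kaczmarz (RK) \cite{SV} draws independent indices $i_1, i_2, \ldots$ and projects onto the corresponding equations:
\begin{equation} \label{eq:rk}
  \mathbb{P}\{i_s = i\} = p_i \coloneqq \frac{\norm{a_i}^2}{\norm{A}_{\rm F}^2},
  \qquad
  x_s = x_{s-1} + \frac{b_{i_s} - a_{i_s}^\top x_{s-1}}{\norm{a_{i_s}}^2}\, a_{i_s}.
\end{equation}
If $r \neq 0$, the iterates keep fluctuating around $x_\star$.
Epperly, Goldshlager, and Webber \cite{EGW} introduced TARK, which discards a burn-in period of length $\tb < t$ and returns
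\begin{equation} \label{eq:tail}
  \overline{x}_t = \frac{1}{t - \tb} \sum\nolimits_{s = \tb}^{t-1} x_s .
\end{equation}
Their main result is the following.

\begin{theorem}[TARK: condition number bound \cite{EGW}] \label{thm:old}
The TARK estimator satisfies
\begin{equation*}
  \E \norm{\overline{x}_t - x_\star}^2
  \le (1 - \kd^{-2})^{\tb} \norm{x_0 - x_\star}^2
  + \frac{2\kd^2 - 1}{t - \tb}\, \norm{A^+}^2 \norm{r}^2 .
\end{equation*}
\end{theorem}

They also prove a worst-case lower bound of $(d/t)\norm{A^+}^2\norm{r}^2$, and they propose preconditioning to narrow the gap between $\kd^2$ and $d$.
Several other results bear on this gap:
\begin{itemize}
\item Whiting's bound-optimized RK \cite{Whiting}, which builds on \cite{MM}, uses a schedule of relaxation parameters.
Its error bound is asymptotic to $(\kd^2/t)\norm{A^+}^2\norm{r}^2$, which saves a factor of about two.
The schedule needs $\kd$ and a bound on the ratio of initial error to residual.
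\item Averaged stochastic gradient descent (SGD) with decreasing steps has asymptotically optimal variance \cite{PJ}.
Variance-reduced methods \cite{FGKS,ROOT,JP} approach this variance in finite time, up to constant factors or higher-order terms, with parameters tuned to the problem.
\item Averaged SGD with a constant step has been analyzed in detail \cite{DB,Jain,ZLG}.
These results are asymptotic expansions, or they bound the prediction error under restrictions on the step size that involve the noise or the fourth moments of the data.
\end{itemize}

\subsection{A sharper bound, and its optimality}

Let $c_i = (A^\top A)^+ a_i$ denote the $i$th column of $A^+$.
The numbers $\norm{c_i}^2$ are the \emph{inverse scores} of \cite{DCMW}.
Define
\begin{equation} \label{eq:omega}
  \omega \coloneqq \max_{1 \le i \le n} \frac{\norm{c_i}^2}{p_i}.
\end{equation}
A maximum is at least the $p$-weighted average, and $\norm{c_i} \le \norm{A^+}^2 \norm{a_i}$.
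Hence
\begin{equation} \label{eq:range}
  \norm{A^+}_{\rm F}^2 \le \omega \le \kd^2\, \norm{A^+}^2 .
\end{equation}

\begin{theorem}[TARK: inverse score bound] \label{thm:main}
For all $0 \le \tb < t$, the TARK estimator satisfies
\begin{equation*}
  \E \norm{\overline{x}_t - x_\star}^2
  \le (1 - \kd^{-2})^{\tb} \norm{x_0 - x_\star}^2
  + \frac{2 - \kd^{-2}}{t - \tb}\, \omega\, \norm{r}^2 .
\end{equation*}
\end{theorem}

Subsection~\ref{sec:proof} contains the proof.
By \eqref{eq:range}, Theorem~\ref{thm:main} implies Theorem~\ref{thm:old}.
The prefactor is strictly smaller unless some row of $A$ is a right singular vector for the smallest nonzero singular value.

The gain can be arbitrarily large.
If the left singular vectors of $A$ have entries $\pm n^{-1/2}$, then $\omega = \norm{A^+}_{\rm F}^2 \le d\,\norm{A^+}^2$, whatever the singular values are.
More generally, the leverage scores $\ell_i = a_i^\top c_i$ satisfy $\norm{c_i}^2 \le \ell_i \norm{A^+}^2$.
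So $\omega \le Cd\,\norm{A^+}^2$ whenever $p_i \ge \ell_i/(Cd)$ for all $i$.

The number $\omega \norm{r}^2$ is an upper bound on the classical asymptotic variance \cite{PJ},
\begin{equation} \label{eq:V}
  V_\star \coloneqq \sum\nolimits_i \frac{r_i^2 \norm{c_i}^2}{p_i} \le \omega \norm{r}^2,
\end{equation}
so one expects it to appear in the limit of small steps and long times.
The new point is that it controls the error for full Kaczmarz steps, at every finite time, with no remainder.

The rest of the paper asks for the best possible bound of this form.
Theorem~\ref{thm:lower} shows that $t$ row accesses cannot give coefficients better than $(1-\kd^{-2})^t$ and $(1 - o(1))\,\omega/t$.
Theorem~\ref{thm:order} attains both with one method, \emph{order-averaged} RK:
\begin{equation} \label{eq:summary}
  \E \norm{\hat{x}_t - x_\star}^2
  \le (1 - \kd^{-2})^{t} \norm{x_0 - x_\star}^2
  + \bigl(1 + \mathcal{O}(1/t)\bigr) \frac{\omega}{t} \norm{r}^2 .
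\end{equation}
The relative correction of order $1/t$ is necessary too.
Table~\ref{tab:comparison} collects the bounds.

\begin{table}[t]
\centering
\begin{tabular}{lccc} \toprule
Method & Coefficient of $\norm{x_0 - x_\star}^2$ & Coefficient of $\norm{r}^2$ & Reuses rows \\ \midrule
TARK \cite{EGW} & $(1-\kd^{-2})^{\tb}$ & $(2\kd^2-1)\norm{A^+}^2/(t-\tb)$ & No \\
Bound-optimized RK \cite{Whiting} & absorbed by tuning & $(1+o(1))\,\kd^2\norm{A^+}^2/t$ & No \\ \midrule
TARK (Theorem~\ref{thm:main}) & $(1-\kd^{-2})^{\tb}$ & $(2-\kd^{-2})\,\omega/(t-\tb)$ & No \\
Order-averaged RK (Theorem~\ref{thm:order}) & $(1-\kd^{-2})^{t}$ & $(1+o(1))\,\omega/t$ & Yes \\ \midrule
Lower bound (Theorem~\ref{thm:lower}) & $(1-\kd^{-2})^{t}$ & $(1-o(1))\,\omega/t$ & Allowed \\ \bottomrule
\end{tabular}
\caption{Mean square error bounds from at most $t$ sampled rows.}
\label{tab:comparison}
\end{table}

\section{Analysis of tail-averaged randomized Kaczmarz}

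Subsection~\ref{sec:proof} proves Theorem~\ref{thm:main}, Subsection~\ref{sec:optimal} states the lower bounds, and Subsection~\ref{sec:importance} treats other step sizes and sampling distributions.

\subsection{Proof of main theorem} \label{sec:proof}

It takes no extra work to allow any probabilities $p_i > 0$ and a step size $h > 0$:
\begin{equation} \label{eq:general}
  x_s = x_{s-1} + \frac{h}{p_{i_s}} \bigl(b_{i_s} - a_{i_s}^\top x_{s-1}\bigr)\, a_{i_s},
  \qquad
  \alpha \coloneqq \max_i \frac{h \norm{a_i}^2}{p_i},
  \qquad
  \mu \coloneqq \frac{h}{\norm{A^+}^2}.
\end{equation}
RK is the case $h = \norm{A}_{\rm F}^{-2}$ with the probabilities in \eqref{eq:rk}.
There $\alpha = 1$ and $\mu = \kd^{-2}$, so the next result contains Theorem~\ref{thm:main}.

\begin{theorem}[General steps and probabilities] \label{thm:general}
Suppose $\alpha \le 1$, and define $\omega$ by \eqref{eq:omega}.
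The tail average \eqref{eq:tail} of the iteration \eqref{eq:general} satisfies
\begin{equation*}
  \E \norm{\overline{x}_t - x_\star}^2
  \le \bigl(1 - (2-\alpha)\mu\bigr)^{\tb} \norm{x_0 - x_\star}^2
  + \frac{2 - \mu}{2 - \alpha} \cdot \frac{\omega \norm{r}^2}{t - \tb}.
\end{equation*}
\end{theorem}

The proof uses a bias--variance decomposition and a second-moment operator, as in \cite{DB,Jain}.
Negative powers of the Hessian serve as Lyapunov functions, as in the noiseless analysis of \cite{BBG}.
The main difficulty is that the two parts of the error are correlated, which normally costs a factor of two in both terms.
We avoid this loss by measuring the parts in complementary norms and by moving a small fraction of the noise into the bias.

All vectors below lie in $\operatorname{range}(A^\top)$, and all $d \times d$ matrices are restricted to this subspace.
Write $\norm{y}_M^2 = y^\top M y$ for $M \succeq 0$, and set
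\begin{equation*}
  u_s = \sqrt{h/p_{i_s}}\; a_{i_s}, \qquad
  \xi_s = \sqrt{h/p_{i_s}}\; r_{i_s}, \qquad
  Q_s = I - u_s^{\vphantom{\top}} u_s^\top, \qquad
  \eta_s = \xi_s u_s .
\end{equation*}
We drop the subscript for a generic sample.
The error $e_s = x_s - x_\star$ obeys $e_s = Q_s e_{s-1} + \eta_s$, and the normal equations $A^\top r = 0$ give $\E \eta = 0$.
Define
\begin{equation*}
  H = \E\, uu^\top = hA^\top A, \qquad G = I - H, \qquad
  \sigma^2 = \E \xi^2 = h\norm{r}^2, \qquad
  \rho^2 = \max_u \norm{H^{-1}u}^2 = \omega/h,
\end{equation*}
where the maximum runs over the possible values of $u$.
Then $\norm{u}^2 \le \alpha$ and $\mu I \preceq H \preceq \alpha I$.
Also $\rho^2 \ge 1/\mu$, because the lower bound in \eqref{eq:range} holds for any probabilities.
Finally, put
\begin{equation*}
  N = t - \tb, \qquad q = 1 - (2-\alpha)\mu \in [0,1), \qquad
  \Gamma_j = \sum\nolimits_{k=0}^{j-1} G^k, \qquad
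  B = \frac{2-\mu}{2-\alpha}\, \rho^2 \sigma^2 .
\end{equation*}
Since $\rho^2\sigma^2 = \omega\norm{r}^2$, the goal is the bound $q^{\tb}\norm{e_0}^2 + B/N$.

For a fixed vector $y$ and scalar $\theta$, we have $Qy + \theta\eta = y + (\theta\xi - u^\top y)u$.
Expanding the square and using $\E \xi u = 0$ gives
\begin{equation} \label{eq:onestep}
  \E \norm{Qy + \theta\eta}^2 \le \norm{y}^2 - (2-\alpha)\norm{y}_H^2 + \alpha\theta^2\sigma^2 .
\end{equation}
Split the error as $e_s = y_s + (1 - 1/N)\,v_s$, where
\begin{equation} \label{eq:split}
  y_0 = e_0, \quad y_s = Q_s y_{s-1} + \eta_s/N,
  \qquad\qquad
  v_0 = 0, \quad v_s = Q_s v_{s-1} + \eta_s .
\end{equation}
The linear map $\T(M) = \E[QMQ]$ preserves the semidefinite order.

\begin{lemma}[Size of the noise] \label{lem:noise}
Let $k \in \{1,2\}$. Then
\begin{equation} \label{eq:sumrule}
  \sum_{j \ge 0} \T^j(H^{1-k}) \preceq \frac12 \Bigl(H^{-k} + \frac{\rho^k}{2-\alpha}\, I\Bigr)
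  \qquad \text{and} \qquad
  \max_u \sum_{j \ge 0} u^\top \T^j(H^{1-k})\, u \le \frac{\rho^k}{2-\alpha}.
\end{equation}
Moreover, $\E \norm{v_s}_{H^{1-k}}^2 \le \rho^k\sigma^2/(2-\alpha)$, and $\E\norm{v_s}_M^2$ is nondecreasing in $s$ for each $M \succeq 0$.
\end{lemma}

\begin{proof}
Since $\norm{u} \le 1$ and $\norm{H^{-1}u} \le \rho$, we have $u^\top H^{-k} u \le \rho^k$.
Therefore
\begin{equation*}
  \T(H^{-k}) = H^{-k} - 2H^{1-k} + \E\bigl[(u^\top H^{-k}u)\, uu^\top\bigr]
  \preceq H^{-k} - 2H^{1-k} + \rho^k H .
\end{equation*}
By \eqref{eq:onestep}, $\T(I) \preceq I - (2-\alpha)H$.
So the matrix $L = H^{-k} + \rho^k I/(2-\alpha)$ satisfies $2H^{1-k} \preceq L - \T(L)$.
Apply $\T^j$ and sum over $j$ to get the first part of \eqref{eq:sumrule}.
The second part follows from $u^\top L u \le \rho^k + \alpha\rho^k/(2-\alpha) = 2\rho^k/(2-\alpha)$.

The vector $v_{s-1}$ has mean zero and is independent of $i_s$, so $\E\norm{v_s}_M^2 = \E\norm{v_{s-1}}_{\T(M)}^2 + \E\norm{\eta}_M^2$.
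By induction,
\begin{equation*}
  \E\norm{v_s}_M^2 = \sum\nolimits_{j=0}^{s-1} \E\bigl[\xi^2\, u^\top \T^j(M)\, u\bigr],
\end{equation*}
and the remaining claims follow.
\end{proof}

\begin{lemma}[Tail sum of the variance part] \label{lem:var}
If $N \ge 2$, then $NI - \Gamma_N \succ 0$, and $Z = \sum_{s=\tb}^{t-1} v_s$ satisfies
\begin{equation*}
  \E \norm{Z}_{(NI - \Gamma_N)^{-1}}^2 \le \frac{N}{N-1}\, B .
\end{equation*}
\end{lemma}

\begin{proof}
The first claim holds because $0 \preceq G \prec I$.
Put $M = (NI - \Gamma_N)^{-1}$, which commutes with $G$.
For $j \le k < t$ we have $\E[v_k \mid v_j] = G^{k-j}v_j$.
The monotonicity in Lemma~\ref{lem:noise} then gives
\begin{equation*}
  \E[v_j^\top M v_k] = \E\norm{v_j}_{MG^{k-j}}^2 \le \E\norm{v_t}_{MG^{k-j}}^2 .
\end{equation*}
Summing over all pairs yields $\E\norm{Z}_M^2 \le \E\norm{v_t}_{f(H)}^2$, where
\begin{equation*}
  f(\lambda) = \frac{1}{N - \gamma}\sum\nolimits_{j,k=0}^{N-1} g^{|j-k|},
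  \qquad g = 1 - \lambda, \qquad \gamma = \sum\nolimits_{j=0}^{N-1} g^j .
\end{equation*}
Summing the geometric series shows that
\begin{equation*}
  \lambda \sum\nolimits_{j,k=0}^{N-1} g^{|j-k|} = N(1+g) - 2g\gamma = (1+g)(N-\gamma) + (1 - g^N).
\end{equation*}
For $1 \le j \le N-1$ we have $1 - g^N \le (1 - g^j) + g(1 - g^{N-j})$.
Adding these inequalities gives $(N-1)(1-g^N) \le (1+g)(N-\gamma)$.
Hence $\lambda f(\lambda) \le (2-\mu)N/(N-1)$ for $\lambda \in [\mu,1]$.
Now apply the bound on $\E\norm{v_t}_{H^{-1}}^2$ from Lemma~\ref{lem:noise}.
\end{proof}

\begin{lemma}[Tail sum of the bias part] \label{lem:bias}
If $N \ge 1$, then $Y = \sum_{s=\tb}^{t-1} y_s$ satisfies
\begin{equation*}
  \E \norm{Y}_{\Gamma_N^{-1}}^2 \le N q^{\tb} \norm{e_0}^2 + B/N .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\zeta = \alpha\sigma^2/N^2$.
Define $k_0 = 0$ and $k_j = \min\{j,\; 2 - \mu + qk_{j-1}\}$.
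Start the first recursion in \eqref{eq:split} from an arbitrary fixed vector $y_0 = y$, and let $F_j(y) = \E\norm{y_0 + \cdots + y_{j-1}}_{\Gamma_j^{-1}}^2$.
We claim that
\begin{equation} \label{eq:claim}
  F_j(y) \le k_j \norm{y}^2 + \zeta \sum\nolimits_{l<j} k_l \quad \text{for all } j \ge 1 .
\end{equation}
This holds for $j = 1$, as $k_1 = 1$.
For $j \ge 2$, let $S = y_1 + \cdots + y_{j-1}$.
Then $\E S = \Gamma_{j-1}Gy$ and $y + \E S = \Gamma_j y$.
Since $\Gamma_j^{-1} \preceq \Gamma_{j-1}^{-1}$,
\begin{align*}
  F_j(y) &= \norm{y}_{\Gamma_j}^2 + \E\norm{S - \E S}_{\Gamma_j^{-1}}^2
  \le \norm{y}_{\Gamma_j}^2 + \E\norm{S}_{\Gamma_{j-1}^{-1}}^2 - \norm{y}_{G^2\Gamma_{j-1}}^2 \\
  &= y^\top (I + G - G^j)\, y + \E F_{j-1}(y_1).
\end{align*}
By the induction hypothesis and \eqref{eq:onestep}, this is at most $y^\top C y + \zeta\sum_{l<j} k_l$, where
\begin{equation*}
  C = I + G - G^j + k_{j-1}\bigl(I - (2-\alpha)H\bigr).
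\end{equation*}
From $H \succeq \mu I$ we get $C \preceq (2 - \mu + qk_{j-1})I$.
From $I - G^j \preceq jH$ and $I - (2-\alpha)H \preceq G$ we get $C \preceq jH + G + (j-1)G = jI$.
This proves \eqref{eq:claim}.

Now return to $y_0 = e_0$.
Iterating \eqref{eq:onestep} gives $\E\norm{y_{\tb}}^2 \le q^{\tb}\norm{e_0}^2 + \zeta/(1-q)$.
Condition on $y_{\tb}$ and use \eqref{eq:claim} with $k_N \le N$:
\begin{equation*}
  \E\norm{Y}_{\Gamma_N^{-1}}^2
  \le Nq^{\tb}\norm{e_0}^2 + \frac{\zeta}{1-q}\Bigl[k_N + (1-q)\sum\nolimits_{l<N} k_l\Bigr].
\end{equation*}
The bracket equals $\sum_{j=1}^N (k_j - qk_{j-1})$, which is at most $(2-\mu)N$.
Since $1 - q = (2-\alpha)\mu$ and $\alpha/\mu \le \rho^2$, the last term is at most $B/N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general}]
If $N = 1$, then $e_s = y_s$ and Lemma~\ref{lem:bias} is the desired bound.
Let $N \ge 2$.
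For real $y,z$ and $0 < \gamma < N$, Cauchy--Schwarz gives $(y+z)^2/N \le y^2/\gamma + z^2/(N-\gamma)$.
Apply this to each coordinate of $N(\overline{x}_t - x_\star) = Y + (1-1/N)Z$ in an eigenbasis of $\Gamma_N$.
By Lemmas~\ref{lem:var} and \ref{lem:bias},
\begin{align*}
  N\, \E\norm{\overline{x}_t - x_\star}^2
  &\le \E\norm{Y}_{\Gamma_N^{-1}}^2 + \Bigl(1 - \frac1N\Bigr)^2 \E\norm{Z}_{(NI-\Gamma_N)^{-1}}^2 \\
  &\le Nq^{\tb}\norm{e_0}^2 + \frac{B}{N} + \frac{N-1}{N}\,B
  = Nq^{\tb}\norm{e_0}^2 + B. \qedhere
\end{align*}
\end{proof}

\subsection{Optimal row-access methods} \label{sec:optimal}

The lower bound in \cite{EGW} charges only for entries of $b$.
A row-access method has a further difficulty, because it must read a row to learn its direction.
The following model captures this.

A \emph{splitting} $\tilde{A}$ of $A$ replaces each row $a_i$ by finitely many rows $\theta_{ik}a_i$, with $\theta_{ik} > 0$ and $\sum_k \theta_{ik}^2 = 1$, and lists all the rows in any order.
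Splitting makes the matrix taller while preserving $A^\top A$, $\kd$, and $\omega$, where $\omega$ refers to the RK probabilities.
A \emph{$t$-row method} knows $A$ and every row norm of $\tilde{A}$.
It may read $t$ rows of $[\tilde{A}\ \ \tilde{b}]$, chosen adaptively and with randomization, and it has unlimited memory and arithmetic.
It has \emph{coefficients} $(\beta_1,\beta_2)$ for $A$ if its output satisfies
\begin{equation} \label{eq:guarantee}
  \E\norm{\hat{x} - x_\star}^2 \le \beta_1 \norm{x_\star}^2 + \beta_2 \norm{\tilde{b} - \tilde{A}x_\star}^2,
  \qquad x_\star = \tilde{A}^+\tilde{b},
\end{equation}
for every splitting $\tilde{A}$ and every $\tilde{b}$.
Here $\beta_1, \beta_2 \ge 0$.
Theorems~\ref{thm:main} and \ref{thm:order} with $x_0 = 0$ are guarantees of this form.

\begin{theorem}[Lower bounds] \label{thm:lower}
For each $t$, suppose a $t$-row method has coefficients $(\beta_1(t),\beta_2(t))$ for $A$.
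\begin{enumerate}
\item[(a)] For every matrix $A$, if $\beta_1(t) \to 0$, then $\liminf_{t\to\infty} t\,\beta_2(t) \ge \omega$.
\item[(b)] If the rows of $A$ are orthogonal, then $\beta_1(t) \ge (1-\kd^{-2})^t$ for every $t$.
If equality holds, then
\begin{equation*}
  \beta_2(t) \ge \frac{\omega}{t}\Bigl(1 + \frac{\kd^2 - 1}{t} - \mathcal{O}(t^{-2})\Bigr).
\end{equation*}
\end{enumerate}
\end{theorem}

The proof is in \ref{app:lower}.
Part (a) identifies $\omega$ as the optimal prefactor for each matrix.
Part (b) is a worst-case statement, and diagonal matrices realize it for every $d \ge 2$ and $\kd^2 \ge d$.
These matrices have $\omega = \kd^2\norm{A^+}^2$.
Thus no $t$-row method can replace $\kd^2$ by a function of $d$ for all matrices.

\subsection{Extension: underrelaxation and importance sampling} \label{sec:importance}

With the RK probabilities and $h = \alpha\norm{A}_{\rm F}^{-2}$, iteration \eqref{eq:general} is RK with relaxation parameter $\alpha$.
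Theorem~\ref{thm:general} gives a prefactor of at most $2\omega/(2-\alpha)$, which approaches the optimal value $\omega$ as $\alpha \to 0$.

If the inverse scores of the rows are known, one can also reduce $\omega$ itself.
Related sampling distributions appear in \cite{DB,DCMW}.

\begin{corollary}[The $d/t$ rate without a preconditioner] \label{cor:importance}
Fix $0 < \varepsilon < 1$, and run \eqref{eq:general} with
\begin{equation*}
  p_i = (1-\varepsilon)\frac{\norm{c_i}^2}{\norm{A^+}_{\rm F}^2} + \varepsilon\frac{\norm{a_i}^2}{\norm{A}_{\rm F}^2},
  \qquad h = \frac{\varepsilon^2}{\norm{A}_{\rm F}^2}.
\end{equation*}
Then
\begin{equation*}
  \E\norm{\overline{x}_t - x_\star}^2
  \le (1 - \varepsilon^2\kd^{-2})^{\tb}\norm{x_0 - x_\star}^2
  + \frac{\norm{A^+}_{\rm F}^2\,\norm{r}^2}{(1-\varepsilon)^2\,(t-\tb)} .
\end{equation*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:general} with $\alpha \le \varepsilon$, $\mu = \varepsilon^2\kd^{-2}$, and $\omega \le \norm{A^+}_{\rm F}^2/(1-\varepsilon)$.
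\end{proof}

Since $\norm{A^+}_{\rm F}^2 \le d\,\norm{A^+}^2$, this matches the $d/t$ lower bound of \cite{EGW} for large $t$, up to a factor arbitrarily close to one.
Each step still costs $\mathcal{O}(d)$ operations.
Computing the scores, however, may cost as much as computing a preconditioner.

\section{Order averaging}

TARK divides its samples between the two terms of the error bound.
The first $\tb$ samples reduce the initial error, and the rest average the noise.
This section shows how to use every sample for both purposes.
From here on, the probabilities are those of RK.

\subsection{The burn-in period is necessary for one-pass linear methods}

Let $P_s$ be the orthogonal projector onto $a_{i_s}$, and let $g_s = b_{i_s}a_{i_s}/\norm{a_{i_s}}^2$.
A \emph{one-pass linear method} outputs a linear combination of the vectors
\begin{equation*}
  P_{s_k} \cdots P_{s_2}\, g_{s_1}, \qquad 1 \le s_1 < \cdots < s_k \le t,
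\end{equation*}
with scalar weights that do not depend on the splitting, the right-hand side, or the sample.
The class contains RK started from zero with any prescribed relaxation, momentum, minibatching, and averaging.

\begin{proposition}[Cost of a single pass] \label{prop:onepass}
Let $A$ have at least two rows, all mutually orthogonal.
Suppose a one-pass linear method has coefficients $(\beta_1,\beta_2)$ for $A$, with $\beta_1 \le (1-\kd^{-2})^{\tb}$ and $\tb \le t$.
Then
\begin{equation*}
  \beta_2 \ge \bigl(1 - (1-\kd^{-2})^{k/2}\bigr)^2\, \frac{\omega}{t - \tb + k}
  \quad \text{for } k = 1, \ldots, \tb .
\end{equation*}
\end{proposition}

The proof is in \ref{app:lower}.
Taking $\tb = t$ and $k = 1$ shows that a one-pass linear method with the optimal exponential term has $\beta_2$ bounded away from zero.
To reach \eqref{eq:summary}, we therefore reuse the sampled rows.

\subsection{Order-averaged randomized Kaczmarz}

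The RK samples are exchangeable, so a Kaczmarz sweep through them in any fixed order has the same distribution as RK.
By Jensen's inequality, averaging sweeps over several orders cannot increase the mean square error.
This is the Rao--Blackwell principle.
Averages of projection sweeps also appear in the string-averaging methods of \cite{CEH}.
Algorithm~\ref{alg:order} applies such an average twice.

\begin{algorithm}[t]
\caption{Order-averaged randomized Kaczmarz} \label{alg:order}
\begin{algorithmic}[1]
\Require Matrix $A$, vector $b$, initial vector $x_0$, sample size $t$, number of orders $m$
\State Draw independent indices $i_1, \ldots, i_t$ with probabilities $\norm{a_i}^2/\norm{A}_{\rm F}^2$
\State Draw $m$ independent uniform permutations of $1, \ldots, t$, and let $\Pi$ list them together with their reversals
\State For $\pi \in \Pi$, let $\mathcal{K}_\pi(x)$ project $x$ onto equations $i_{\pi(1)}, \ldots, i_{\pi(t)}$ in turn
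\State Define $\mathcal{S}(x) = \frac{1}{2m}\sum_{\pi \in \Pi} \mathcal{K}_\pi(x)$
\State \Return $\hat{x}_t = \mathcal{S}(\mathcal{S}(x_0))$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Mean square error for order-averaged RK] \label{thm:order}
Let $t \ge 2$ and $m \ge 1$, and put $\rho = \sqrt{\omega}\,\norm{A}_{\rm F} \le \kd^2$.
Algorithm~\ref{alg:order} satisfies
\begin{equation*}
  \E\norm{\hat{x}_t - x_\star}^2
  \le (1-\kd^{-2})^t \norm{x_0 - x_\star}^2 + \frac{V_\star + \delta\,\omega\norm{r}^2}{t},
\end{equation*}
where $V_\star \le \omega\norm{r}^2$ is defined in \eqref{eq:V} and
\begin{equation*}
  \delta = \frac{50\rho}{t-1} + \frac{t}{m\rho} + 4t^2(1-\kd^{-2})^{(t-1)/2}.
\end{equation*}
\end{theorem}

The proof is in \ref{app:order}.
Taking $m = t^2$ gives \eqref{eq:summary}.
By Theorem~\ref{thm:lower}, the exponential term is then exactly optimal in the worst case, and the leading constant $\omega$ is optimal for every matrix.
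For orthogonal rows, $\rho = \kd^2$, so the correction $\rho/t$ also has the optimal order in the worst case.

The algorithm needs no information about $\kd$, $\omega$, $\norm{r}$, or the initial error.
For $0 < \varepsilon < 1$, we have $\delta \le \varepsilon$ once $m \ge 3t/(\varepsilon\rho)$ and $t$ exceeds an absolute constant times $\rho/\varepsilon + \kd^2\log(2\kd/\varepsilon)$.
The price is arithmetic: the method reads at most $t$ distinct rows but performs $4mt$ projections.
It is suited to problems where new equations are expensive to obtain.

\section{Conclusion}

The accuracy of row-access methods on inconsistent problems is governed by $\omega$, the largest ratio of an inverse score to a sampling probability.
Unmodified TARK achieves this prefactor within a factor of two at every finite time.
Order averaging achieves it asymptotically while keeping the full exponential rate of RK.
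Two questions remain open here.
We have not determined the best constant in the correction $\rho/t$, and we do not know whether \eqref{eq:summary} is attainable with $\mathcal{O}(t)$ projections.

\appendix

\section{Lower bounds} \label{app:lower}

As in \cite{EGW}, the hard problems come from estimating a Gaussian mean.
Here all the noise is placed on the copies of one row, and these copies are hidden among rows of the same norm.
Let $j$ attain the maximum in \eqref{eq:omega}, and write $p = p_j$, $c = c_j$, and $\ell = a_j^\top c$.
Then $\norm{c}^2 = p\omega$ and $\norm{Ac}^2 = \ell$.
If the rows are orthogonal, then $c_i = a_i/\norm{a_i}^2$.
In that case $a_j$ is a shortest row, $p = \kd^{-2}$, and $\ell = 1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first show that, for every $\tau > 0$ and $K \sim \operatorname{Binomial}(t,p)$,
\begin{equation} \label{eq:bayes}
  \E \frac{\tau}{1 + \tau K} \le \beta_1 \tau + \frac{\beta_2}{p\omega}\bigl(1 + \tau(1-\ell)\bigr).
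\end{equation}
Let $R$ be a large integer.
Split each row $a_i$ into $\lfloor Rp_i \rfloor$ copies of $a_i/\sqrt{Rp_i}$ and at most one leftover row.
All the copies have the same norm.
List them in uniformly random order, followed by the leftover rows.
On the $k$th copy of row $j$, set the right-hand side to $(\theta + z_k)/\sqrt{Rp}$, where $\theta \sim \mathcal{N}(0,\tau)$ and $z_k \sim \mathcal{N}(0,1)$ are independent.
Set all other entries to zero.

The solution is $x_\star = \theta_R\, c$, where $\theta_R = (Rp)^{-1}\sum_k (\theta + z_k)$ converges to $\theta$ in mean square as $R \to \infty$.
Hence
\begin{equation*}
  \E\norm{x_\star}^2 \to p\omega\tau,
  \qquad
  \E\norm{\tilde{b} - \tilde{A}x_\star}^2 = \E\norm{\tilde{b}}^2 - \ell\,\E\theta_R^2 \to 1 + \tau(1-\ell).
\end{equation*}
The row norms and the leftover rows are deterministic, so we may assume that the method reads exactly $t$ distinct shuffled rows.
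Given $\theta$, the shuffled rows are exchangeable.
The rows that are read therefore have the same law as the first $t$ rows, however they are chosen.
If $K_R$ of them are copies of row $j$, the posterior variance of $\theta$ is $\tau/(1+\tau K_R)$, even when the method is told the origin of each row it reads.
Thus
\begin{equation*}
  \E\norm{\hat{x} - \theta c}^2 \ge p\omega\, \E\frac{\tau}{1+\tau K_R}.
\end{equation*}
The hypergeometric variable $K_R$ converges in law to $K$.
Average \eqref{eq:guarantee} over the random problem and let $R \to \infty$ to obtain \eqref{eq:bayes}.

For part (a), fix $L > 0$ and take $\tau = L/(pt)$.
By Jensen's inequality, the left side of \eqref{eq:bayes} is at least $\tau/(1+L)$.
Multiplying by $pt$ gives
\begin{equation*}
  \frac{L}{1+L} \le \beta_1 L + \frac{t\beta_2}{\omega}\Bigl(1 + \frac{L}{pt}\Bigr).
\end{equation*}
Let $t \to \infty$ and then $L \to \infty$.

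For part (b), inequality \eqref{eq:bayes} reads
\begin{equation*}
  \tau(1-p)^t + \E\Bigl[\frac{\tau}{1+\tau K};\, K \ge 1\Bigr] \le \beta_1\tau + \frac{\beta_2}{p\omega}.
\end{equation*}
Letting $\tau \to \infty$ shows that $\beta_1 \ge (1-p)^t$.
In the case of equality, it shows that $\beta_2 \ge p\omega\,\E[1/K;\, K \ge 1]$.
For $k \ge 1$, we have $1/k \ge 1/(k+1) + 1/((k+1)(k+2))$.
Up to terms that are exponentially small in $t$, the binomial theorem therefore bounds $\E[1/K;\, K\ge1]$ from below by
\begin{equation*}
  \frac{1}{(t+1)p} + \frac{1}{(t+1)(t+2)p^2}
  = \frac{1}{pt}\Bigl(1 + \frac{p^{-1} - 1}{t} + \mathcal{O}(t^{-2})\Bigr). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onepass}]
Split row $j$ into $R$ equal copies with right-hand sides $(\theta + z)/\sqrt{R}$.
Here $\theta$ is fixed, and each copy has its own independent standard Gaussian $z$.
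Set the other entries to zero.
Call step $s$ a \emph{hit} if it samples a copy of row $j$.
At a hit, $g_s = (\theta + z)c$ and $P_s c = c$.
At any other step, $g_s = 0$ and $P_s c = 0$.

The output is therefore $c\sum_s w_s(\theta + z_{(s)})$, where $z_{(s)}$ is the noise seen at step $s$.
The weight $w_s$ vanishes unless $s$ is a hit, and it depends only on which of the steps $s, \ldots, t$ are hits.
As $R \to \infty$, the probability of sampling a copy twice tends to zero, and \eqref{eq:guarantee} becomes
\begin{equation*}
  \theta^2\, \E\Bigl(1 - \sum\nolimits_s w_s\Bigr)^2 + \E\sum\nolimits_s w_s^2 \le \beta_1\theta^2 + \frac{\beta_2}{p\omega}
  \quad \text{for all } \theta .
\end{equation*}
Hence $\E(1 - \sum_s w_s)^2 \le (1-p)^{\tb}$ and $\E\sum_s w_s^2 \le \beta_2/(p\omega)$.

Let $S = \sum_{s > \tb - k} w_s$.
With probability $(1-p)^{\tb-k}$, independently of $S$, the first $\tb - k$ steps contain no hit.
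So $\E(1-S)^2 \le (1-p)^k$, and $\E S \ge 1 - (1-p)^{k/2}$.
The remaining steps contain $p(t - \tb + k)$ hits on average.
Cauchy--Schwarz gives $(\E S)^2 \le p(t-\tb+k)\,\E\sum_s w_s^2$, and the result follows.
\end{proof}

\section{Proofs for order averaging} \label{app:order}

We use the notation of Subsection~\ref{sec:proof} for RK.
Thus $\alpha = 1$, $\norm{u} = 1$, and $q = 1 - \kd^{-2}$.
Also $\E\norm{H^{-1}\eta}^2 = V_\star$ and $1 \le \operatorname{rank} A = \E\, u^\top H^{-1}u \le \rho$.

Write $Q_s = G + \Delta_s$, where $\Delta_s = H - u_s^{\vphantom{\top}} u_s^\top$ has mean zero.
A variance is at most the second moment, so for fixed $y$ and $M \succeq 0$,
\begin{equation} \label{eq:delta}
  \E\norm{\Delta y}_M^2 \le \E\norm{uu^\top y}_M^2 \le \bigl(\max\nolimits_u \norm{u}_M^2\bigr)\, \norm{y}_H^2 .
\end{equation}
The first task is to bound the average of the noise $v_t$ over all orders.
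We do this with the first two terms of Hoeffding's decomposition \cite{Hoeffding} and a remainder.

\begin{lemma}[Decay from a row direction] \label{lem:decay}
Let $\phi_j = \min\bigl\{1,\, 2\rho^2/((j+1)(j+2))\bigr\}$ for $j \ge 0$.
Then $u^\top \T^j(I)\,u \le \phi_j$ for every possible $u$, and
\begin{equation*}
  \sum\nolimits_{j+k = t-3} \phi_j\phi_k \le \frac{16\sqrt2\,\rho^3}{t^2-1} \quad \text{for } t \ge 2 .
\end{equation*}
\end{lemma}

\begin{proof}
Since $\T(I) \preceq I$, the numbers $d_j = u^\top\T^j(I)u$ are nonincreasing, with $d_0 = 1$.
Both parts of \eqref{eq:sumrule} together give
\begin{equation*}
  \sum_{j\ge0} (j+1)\,d_j
  = \sum_{k\ge0} u^\top \T^k\Bigl(\sum_{j\ge0}\T^j(I)\Bigr)u
  \le \frac12\sum_{k\ge0} u^\top\T^k(H^{-1} + \rho I)\,u \le \rho^2 .
\end{equation*}
Hence $d_j(j+1)(j+2)/2 \le \rho^2$, which proves the first claim.

With $J = \lfloor\sqrt2\rho\rfloor$, we have $\sum_j \phi_j \le J + 2\rho^2/(J+1) \le 2\sqrt2\rho$.
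If $j + k = t-3$, then $t^2 - 1 \le 2(j+1)(j+2) + 2(k+1)(k+2)$.
So $(t^2-1)\phi_j\phi_k \le 4\rho^2(\phi_k + \phi_j)$, and summing proves the second claim.
\end{proof}

\begin{lemma}[The second-order kernel] \label{lem:kernel}
For $s \ge 2$ and $j \ne k$, let $K_s(j,k) = \sum_{l=0}^{s-2} \Gamma_{s-1-l}\,\Delta_k\, G^l \eta_j$. Then
\begin{equation*}
  \E\norm{K_s(j,k)}^2 \le 2\rho^3\sigma^2
  \qquad \text{and} \qquad
  \E\norm{K_s(j,k)}_H^2 \le s(s-1)\,\phi_{s-2}\,\sigma^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\nu_l = (\E\norm{G^l\eta}_H^2)^{1/2}$.
For $0 < \lambda \le 1$ and $g = 1-\lambda$,
\begin{equation*}
  \sum_{l\ge0} \lambda g^{2l} = \frac{1}{1+g} \le 1,
  \qquad
  \sum_{l\ge0} \bigl(l + \tfrac12\bigr)^2 \lambda g^{2l} = \frac{1 + 6g^2 + g^4}{4\lambda^2(1+g)^3} \le \frac{1}{4\lambda^2}.
\end{equation*}
Thus $\sum_l \nu_l^2 \le \sigma^2$ and $\sum_l (l+\frac12)^2\nu_l^2 \le \rho^2\sigma^2/4$.
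A weighted Cauchy--Schwarz inequality, as in the classical proof of Carlson's inequality, gives
\begin{equation*}
  \Bigl(\sum_{l\ge0} \nu_l\Bigr)^2
  \le \frac{\rho^2\sigma^2}{2}\sum_{l\ge0}\frac{1}{(l+\frac12)^2 + \rho^2/4}
  = \frac{\pi\rho\sigma^2}{2}\tanh\frac{\pi\rho}{2} \le 2\rho\sigma^2 .
\end{equation*}
Together with the unweighted inequality, this yields $(\sum_{l=0}^{s-2}\nu_l)^2 \le \min\{s-1, 2\rho\}\,\sigma^2$.

For $1 \le i \le s-1$, we have $\Gamma_i \preceq H^{-1}$ and $\Gamma_i \preceq (s-1)I$, and these matrices commute.
So $\norm{\Gamma_i u}^2 \le \rho^2$ and $\norm{\Gamma_i u}_H^2 \le u^\top\Gamma_i u \le \min\{s-1,\rho\}$.
The triangle inequality in mean square and \eqref{eq:delta} now give
\begin{equation*}
  \E\norm{K_s(j,k)}^2 \le \rho^2 \cdot 2\rho\sigma^2,
  \qquad
  \E\norm{K_s(j,k)}_H^2 \le \min\{s-1,\rho\}\,\min\{s-1,2\rho\}\,\sigma^2 .
\end{equation*}
The last expression is at most $\min\{s(s-1), 2\rho^2\}\sigma^2 = s(s-1)\phi_{s-2}\sigma^2$.
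\end{proof}

Let $\Sym_s$ average a function of the sample over all permutations of $i_1, \ldots, i_s$.
This operation does not increase the mean square, and $\Sym_t\Sym_s = \Sym_t$ for $s \le t$.

\begin{lemma}[Order-averaged noise] \label{lem:sym}
For $t \ge 2$,
\begin{equation*}
  \E\norm{\Sym_t v_t}^2 \le \frac{V_\star}{t} + \frac{50\rho^3\sigma^2}{t(t-1)} .
\end{equation*}
\end{lemma}

\begin{proof}
Define three sequences, all starting at zero, by
\begin{equation*}
  L_s = GL_{s-1} + \eta_s, \qquad
  W_s = GW_{s-1} + \Delta_s L_{s-1}, \qquad
  R_s = Q_s R_{s-1} + \Delta_s W_{s-1}.
\end{equation*}
Their sum obeys the recursion for $v_s$, so $v_t = L_t + W_t + R_t$.
Unrolling the recursions gives
\begin{equation*}
  L_t = \sum_{j=1}^t G^{t-j}\eta_j, \qquad
  W_s = \sum_{1 \le j < k \le s} G^{s-k}\Delta_k G^{k-j-1}\eta_j, \qquad
  R_t = \sum_{s=2}^{t-1} Q_t\cdots Q_{s+2}\,\Delta_{s+1}W_s .
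\end{equation*}
The first two have the symmetrizations
\begin{equation*}
  \hat{L}_t \coloneqq \Sym_t L_t = \frac1t\sum_{j=1}^t \Gamma_t\eta_j,
  \qquad
  \hat{W}_s \coloneqq \Sym_s W_s = \frac{1}{s(s-1)}\sum_{j,k \le s,\; j \ne k} K_s(j,k).
\end{equation*}
Set $U_s = Q_t\cdots Q_{s+2}\Delta_{s+1}\hat{W}_s$.
Since $\Sym_t\Sym_s = \Sym_t$,
\begin{equation} \label{eq:hoeffding}
  \Sym_t v_t = \Sym_t\Bigl(\hat{L}_t + \hat{W}_t + \sum\nolimits_{s=2}^{t-1} U_s\Bigr).
\end{equation}

The terms in parentheses are mutually orthogonal in mean square.
To see this, call a function \emph{centered in $i_k$} if its expectation over $i_k$ alone vanishes.
Such a function is orthogonal to any function that does not depend on $i_k$.
Now $U_s$ is a sum of pieces, each centered in three of the variables $i_1,\ldots,i_{s+1}$.
In contrast, $\hat{L}_t$, $\hat{W}_t$, and $U_{s'}$ for $s' > s$ are sums of pieces that each depend on at most two of these variables.
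The same argument shows that $\hat{W}_t$ is orthogonal to $\hat{L}_t$.
It also shows that kernels $K_s(j,k)$ with different sets $\{j,k\}$ are orthogonal in every $M$-inner product, so
\begin{equation*}
  \E\norm{\hat{W}_s}_M^2 \le \frac{2}{s(s-1)}\,\E\norm{K_s(1,2)}_M^2 .
\end{equation*}
Lemmas~\ref{lem:decay} and \ref{lem:kernel} and inequality \eqref{eq:delta} now bound each term:
\begin{gather*}
  \E\norm{\hat{L}_t}^2 = \frac{\E\norm{\Gamma_t\eta}^2}{t} \le \frac{V_\star}{t},
  \qquad
  \E\norm{\hat{W}_t}^2 \le \frac{4\rho^3\sigma^2}{t(t-1)}, \\
  \E\norm{U_s}^2 = \E\norm{\Delta_{s+1}\hat{W}_s}_{\T^{t-1-s}(I)}^2
  \le \phi_{t-1-s}\,\E\norm{\hat{W}_s}_H^2 \le 2\sigma^2\phi_{t-1-s}\,\phi_{s-2}.
\end{gather*}
By Lemma~\ref{lem:decay}, $\sum_s \E\norm{U_s}^2 \le 32\sqrt2\,\rho^3\sigma^2/(t^2-1)$.
The result follows from \eqref{eq:hoeffding}, since $4 + 32\sqrt2 < 50$.
\end{proof}

It remains to combine the noise with the initial error without losing a constant factor.
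This is the purpose of the reversed orders and of the second application of $\mathcal{S}$.

The sweep $\mathcal{K}_\pi$ acts on errors by an affine map $e \mapsto M_\pi e + v_\pi$, where $M_\pi = Q_{\pi(t)}\cdots Q_{\pi(1)}$.
Let $M$ and $v$ be the averages of $M_\pi$ and $v_\pi$ over $\Pi$.
Reversing an order transposes $M_\pi$, so $M$ is symmetric, and $\norm{M} \le 1$.
The error of the algorithm is
\begin{equation*}
  \hat{x}_t - x_\star = M^2e_0 + (I+M)\,v .
\end{equation*}

\begin{lemma}[Two rounds] \label{lem:two}
Let $\Xi = \sum_{s=1}^t \xi_s^2$. For every realization of the sample and the orders,
\begin{equation*}
  \norm{\hat{x}_t - x_\star}^2 \le \norm{Me_0}^2 + \norm{v}^2 + 4\,\norm{M}\,\Xi .
\end{equation*}
\end{lemma}

\begin{proof}
Fix a vector $z$, and first let $\pi$ be the identity.
Put $z_s = Q_{s+1}\cdots Q_t z$, so that $z^\top v_\pi = \sum_s \xi_s\, u_s^\top z_s$.
Since $Q_s$ is an orthogonal projector, $(u_s^\top z_s)^2 = \norm{z_s}^2 - \norm{z_{s-1}}^2$.
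Cauchy--Schwarz and telescoping give
\begin{equation*}
  (z^\top v_\pi)^2 + \Xi\,\norm{M_\pi^\top z}^2 \le \Xi\,\norm{z}^2 .
\end{equation*}
The same holds for every order, because $\Xi$ does not depend on the order.
The left side is convex in $(M_\pi,v_\pi)$, so averaging gives
\begin{equation} \label{eq:contraction}
  (z^\top v)^2 \le \Xi\; z^\top(I - M^2)\,z \quad \text{for all } z .
\end{equation}

Work in an orthonormal eigenbasis of $M$.
Let $\theta_k \in [-1,1]$ be the eigenvalues, and let $v^{(k)}$ and $e^{(k)}$ be the coordinates of $v$ and $e_0$.
If $|\theta_k| = 1$, then \eqref{eq:contraction} forces $v^{(k)} = 0$, and the $k$th coordinate of the error has square $(\theta_k e^{(k)})^2$.
If $|\theta_k| < 1$, apply Cauchy--Schwarz with the unit vector $(\theta_k, (1-\theta_k^2)^{1/2})$:
\begin{equation*}
  \bigl(\theta_k^2 e^{(k)} + (1+\theta_k)v^{(k)}\bigr)^2
  \le (\theta_k e^{(k)})^2 + \frac{(1+\theta_k)^2}{1-\theta_k^2}(v^{(k)})^2
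  \le (\theta_k e^{(k)})^2 + (v^{(k)})^2 + 4\norm{M}\,\frac{(v^{(k)})^2}{1-\theta_k^2}.
\end{equation*}
Finally, use \eqref{eq:contraction} with the vector $z$ whose coordinates are $v^{(k)}/(1-\theta_k^2)$ when $|\theta_k| < 1$ and zero otherwise.
It gives $\sum_{|\theta_k|<1} (v^{(k)})^2/(1-\theta_k^2) \le \Xi$.
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We bound the expectation of each term in Lemma~\ref{lem:two}.
For a fixed order, $(M_\pi,v_\pi)$ has the same law as $(Q_t\cdots Q_1, v_t)$.
Jensen's inequality and \eqref{eq:onestep} give
\begin{equation*}
  \E\norm{Me_0}^2 \le q^t\norm{e_0}^2 .
\end{equation*}

Given the sample, $v$ is the average of $m$ independent vectors with mean $\Sym_t v_t$.
Each of these vectors is the average of $v_\pi$ over one order and its reversal.
Lemmas~\ref{lem:noise} and \ref{lem:sym} yield
\begin{equation*}
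  \E\norm{v}^2 \le \E\norm{\Sym_t v_t}^2 + \frac{\E\norm{v_t}^2}{m}
  \le \frac{V_\star}{t} + \frac{\rho^2\sigma^2}{t}\Bigl(\frac{50\rho}{t-1} + \frac{t}{m\rho}\Bigr).
\end{equation*}

For the last term, condition on the orders and on one index $i_s$.
In each product $M_\pi$, one factor is then a fixed projector.
The other $t-1$ factors are independent, and each contracts mean squares by the factor $q$.
Hence $\E[\norm{M}_{\rm F}^2 \mid i_s] \le q^{t-1}\operatorname{rank}A \le q^{t-1}\rho$.
Since $\rho \ge 1$,
\begin{equation*}
  4\,\E\bigl[\norm{M}\,\Xi\bigr]
  = 4\sum_{s=1}^t \E\bigl[\xi_s^2\;\E[\norm{M} \mid i_s]\bigr]
  \le 4t\sigma^2\rho^{1/2}q^{(t-1)/2}
  \le \frac{\rho^2\sigma^2}{t}\cdot 4t^2q^{(t-1)/2}.
\end{equation*}
Add the three bounds and substitute $\rho^2\sigma^2 = \omega\norm{r}^2$.
\end{proof}

\end{document}
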